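# Quantum–classical correspondence for exponentially long and infinite times under weak decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Lindblad equation with linear self-adjoint jump operators and diffusion strength $D$ to its Fokker–Planck equation. Known error bounds grow at least linearly in time and give nothing beyond $t\sim 1/\eta$, where $\eta=\hbar^2D^{-3/2}$. We prove that the two propagators differ by $O(\eta/(p-1))$ on $L^p$ and on the Schatten class $\mathfrak S_p$, uniformly for $t\ge1$. If second moments grow polynomially, this gives an error $O(\eta\log(t/\hbar))$ in trace norm and in total variation. For potentials bounded below with decaying third derivatives, in dimension $d\geq2$, the error is $O(\eta\log(1/\hbar))$ for all $t\ge1$. The results reach the threshold $D\sim\hbar^{4/3}$ up to a logarithm. They allow non-Gaussian initial states and decoherence in position only.

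## 1. Introduction

### 1.1 Setting

Write $z=(x,\xi)\in\mathbb R^n$ with $n=2d$, $J(x,\xi)=(\xi,-x)$ and $\langle z\rangle^2=1+|z|^2$. Let $\operatorname{Op}$ be Weyl quantization with Planck constant $\hbar$. For real linear functions $\ell_j(z)$, consider

$$\partial_t\rho=\frac1{i\hbar}[\operatorname{Op}H,\rho]-\frac{D}{2\hbar^2}\sum_j[\operatorname{Op}\ell_j,[\operatorname{Op}\ell_j,\rho]]\tag{1}$$

and its classical counterpart

$$\partial_tf=-b\cdot\nabla f+\frac D2\nabla\cdot A\nabla f,\qquad b=J\nabla H,\quad A=\sum_j(J\nabla\ell_j)(J\nabla\ell_j)^T.\tag{2}$$

The Hamiltonian $H(t,z)$ is real and continuous, and it satisfies

$$|\nabla H(t,0)|\le C,\qquad \sup_z|\partial_z^\alpha H(t,z)|\le C_\alpha\quad(|\alpha|\ge2).\tag{3}$$

It is also continuous in $t$ with respect to these seminorms. We assume one of the following.

* **(E)** $A$ is positive definite.
* **(K)** $H=\frac12|\xi|^2+V(t,x)$ and $A=\operatorname{diag}(0,A_0)$ with $A_0$ positive definite.

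Case (K) contains the Zurek–Paz model $\ell_j=x_j$ [ZP]. Throughout,

$$0<\hbar\le\tfrac12,\qquad \hbar^{4/3}\le D\le1,\qquad \eta=\hbar^2D^{-3/2}\in[\hbar^2,1].$$

Constants $c,C>0$ depend only on $d$, $A$ and the constants in the hypotheses. They never depend on $\hbar$, $D$, the time, the exponent $p$ or the initial state.

The Wigner function $W_t$ is defined by $\rho_t=(2\pi\hbar)^d\operatorname{Op}W_t$. Let $Q(t,s)$ be the propagator of (1) acting on Wigner functions, and let $P(t,s)$ be that of (2). Put

$$f_t=P(t,0)W_0,\qquad \rho_t^{\rm cl}=(2\pi\hbar)^d\operatorname{Op}f_t .$$

### 1.2 Previous results

Without noise, quantum and classical evolution can separate at the Ehrenfest time, which is of order $\log(1/\hbar)$. With noise, the best results I know of are the following, stated for (1).

* Hernández, Ranard and Riedel [HRR1, HRR2] treat case (E) for initial mixtures of Gaussians. They construct an auxiliary state that is within $Ct(\eta+\hbar^{1/2})$ of $\rho_t$ in trace norm, and whose Wigner function is equally close to $f_t$ in $L^1$.
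* Galkowski and Zworski [GZ] obtain the same time scale in Hilbert–Schmidt norm.
* Li [Li] proves $\|\rho_t-\rho^{\rm cl}_t\|_{\rm tr}\le C(\hbar^{1/2}+D+t\eta)$ in case (E), for $D\ge\hbar$ and initial data smooth at scale $\hbar^{1/2}$.
* Smith [Sm] treats case (K). He obtains $Ct\hbar^{1/2}$ in trace norm for $D\asymp\hbar$, and $Ct\eta$ in Hilbert–Schmidt norm for $\hbar^{4/3}\le D\le\hbar$.
* In the other direction, [HRR3] shows that correspondence can fail at the Ehrenfest time when $D\le c\hbar^{4/3}/\log(1/\hbar)$.

So the threshold in $D$ is known, but none of these upper bounds is useful beyond $t\sim1/\eta$. Two questions are left open in [HRR2, §1.2].

1. How long does correspondence really last? The authors note that it may last much longer than their bound shows, and that the numerics of [TMD] suggest an infinite time for one model.
2. Are $\|\rho_t-\rho_t^{\rm cl}\|_{\rm tr}$ and $\|W_t-f_t\|_{L^1}$ themselves small? Li's answer does not cover $\hbar^{4/3}\ll D\ll\hbar$.

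### 1.3 New results

We use a classical and a quantum scale of norms:

$$\|u\|_{p,\rm cl}=\|u\|_{L^p(\mathbb R^n)},\qquad \|u\|_{p,\rm qu}=(2\pi\hbar)^{d/p}\|\operatorname{Op}u\|_{\mathfrak S_p}.$$

They coincide for $p=2$. Denote the spaces by $L^p_\bullet$ for $\bullet\in\{\rm cl,qu\}$, and put $p'=p/(p-1)$.

**Theorem A.** *Let $\bullet\in\{\rm cl,qu\}$ and $t-s\ge1$. If $1<p\le2$ and $p'\eta\le c$, then $P(t,s)$ and $Q(t,s)$ are both contractions on $L^p_\bullet$, and*

$$\|Q(t,s)-P(t,s)\|_{L^p_\bullet\to L^p_\bullet}\le Cp'\eta .$$

*For $p=1$ and $1\le t-s\le1/\eta$, this norm is at most $C\eta(t-s)$.*

Let $N=\operatorname{Op}\langle z\rangle^2$. Let $G(t)\geq1$ be a nondecreasing function such that, for $0\le s\le t$ and all nonnegative data at time $s$, the solutions of (1) and (2) satisfy

$$\operatorname{tr}(N\rho_t)\le G(t)\operatorname{tr}(N\rho_s),\qquad \int\langle z\rangle^2f_t\le G(t)\int\langle z\rangle^2f_s .$$

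One can always take $G(t)=e^{Ct}$. As shown in §5, one can take $G(t)=C(1+t)^4$ in either of these cases:

* **(i)** $H=\frac12|\xi|^2+V_0(x)+V_1(t,x)$, with $V_0$ bounded below and $\nabla^2V_0$, $\nabla V_1$ bounded.
* **(ii)** $H$ is independent of $t$ and $H\ge c|z|^2-C$.

**Theorem B.** *Let $\rho_0$ be any density matrix with $\mathfrak m=\operatorname{tr}(N\rho_0)<\infty$, and put $l_t=\log(\mathfrak mG(t)/\hbar)$. If $t\ge1$ and $\eta l_t\le c$, then*

$$\|\rho_t-\rho_t^{\rm cl}\|_{\rm tr}\le C\eta\,l_t,\qquad \|W_t-f_t\|_{L^1}\le C\eta\,l_t\,\|W_0\|_{L^1}.$$

**Theorem C.** *Let $d\ge2$ and $H=\frac12|\xi|^2+V(t,x)$, in case (E) or (K). Suppose that $G(t)\le C(1+t)^C$ and that, for some $\nu\in(0,1]$,*

$$|\partial_x^\alpha V(t,x)|\le C_\alpha\langle x\rangle^{-\nu}\qquad(|\alpha|\ge3).\tag{4}$$

*Let $\rho_0$ be as in Theorem B, with $\eta\log(\mathfrak m/\hbar)\le c$. Then*

$$\sup_{t\ge1}\|\rho_t-\rho_t^{\rm cl}\|_{\rm tr}\le C\eta\log\frac{\mathfrak m}\hbar,\qquad \sup_{t\ge1}\|W_t-f_t\|_{L^1}\le C\eta\log\frac{\mathfrak m}\hbar\;\|W_0\|_{L^1}.$$

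For example, take $D=\hbar$ and a coherent state with fixed centre. Earlier results require $t\ll\hbar^{-1/2}$. In cases (i) and (ii), Theorem B requires only $\log t\ll\hbar^{-1/2}$.

Theorem C gives an infinite correspondence time for such a state whenever $D\gg\hbar^{4/3}\log^{2/3}(1/\hbar)$. It applies, for instance, to the harmonic oscillator with a cut-off Hénon–Heiles term, which is the chaotic example given in [GZ].

Friction and nonlinear jump operators are not treated here. In that respect [HRR2, GZ, Li] cover more general equations, on the shorter time scale. I do not claim that the logarithms are optimal.

### 1.4 The idea

The starting point is Ohsawa's analysis of Gaussian wave packets [Oh]. There the cubic Taylor remainder causes an error of size $\hbar^{1/2}$, and estimating its norm in Duhamel's formula gives no improvement. Ohsawa instead pairs the residual with a backward-propagated test state. He then uses that, with the right equation for the centre, its leading part is orthogonal to the lowest Hermite modes.

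Our residual is the same cubic term, and its size $\eta$ equals $\hbar^{1/2}$ when $D=\hbar$. The counterpart of Ohsawa's orthogonality is that the residual has the form $\operatorname{div}\circ(\cdots)\circ\operatorname{grad}$, so it contributes neither mass nor drift.

We show in §3 that this form survives propagation over one unit of time. In §4 we pair the error with the dual element that realizes the $L^p$ norm. The pairing is bounded by $\eta$ times a Dirichlet form, and the diffusion dissipates a multiple $c/p'$ of the same form. Hence the error can be multiplied by a complex number of size $c/(p'\eta)$ without destroying contractivity. The Schwarz lemma then gives Theorem A.

The contractivity statement is a discrete, noncommutative relative of the $L^p$ theory of complex elliptic operators [CM, CD].

## 2. Preliminaries

Put

$$\varepsilon=\sqrt D,\qquad \lambda=\hbar/\varepsilon\le1,\qquad\text{so that}\quad\eta=\lambda^2/\varepsilon .$$

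Let $\delta_j=\varepsilon\partial_{z_j}$, $\operatorname{grad}u=(\delta_ju)_j$, $\operatorname{div}\mathbf u=\sum_j\delta_ju_j$, and $\tau_ru=u(\cdot-\varepsilon r)$.

Let $\mathcal A^m$ be the class of symbols $\sigma(z,\zeta)$ all of whose derivatives are $O(\langle\zeta\rangle^m)$, and let $\mathcal A^{-\infty}=\bigcap_m\mathcal A^m$. The *operator with symbol $\sigma$* acts on phase-space functions by

$$e^{i\zeta\cdot z/\varepsilon}\mapsto\sigma(z,\zeta)e^{i\zeta\cdot z/\varepsilon}.$$

We use the standard calculus of these classes and the Calderón–Vaillancourt theorem [Zw, Ch. 4]. We also use the following standard weighted forms of the boundedness and trace-class criteria [DS, Chs. 7–9]. For some $k_0=k_0(d)$,

$$\begin{aligned}\|N^{-1/2}\operatorname{Op}(g)N^{-1/2}\|&\le C\sum_{|\alpha|\le k_0}\|\langle z\rangle^{-2}\partial^\alpha g\|_{L^\infty},\\ \hbar^d\|N^{1/2}\operatorname{Op}(u)N^{1/2}\|_{\rm tr}&\le C\sum_{|\alpha|\le k_0}\|\langle z\rangle^{2}\partial^\alpha u\|_{L^1}.\end{aligned}\tag{5}$$

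### 2.1 The generators

The Moyal product, defined by $\operatorname{Op}(a\#u)=\operatorname{Op}a\operatorname{Op}u$, acts on $e=e^{i\zeta\cdot z/\varepsilon}$ by

$$a\#e=a(z-\tfrac\lambda2J\zeta)\,e,\qquad e\#a=a(z+\tfrac\lambda2J\zeta)\,e.\tag{6}$$

Therefore the generator $L^\lambda$ of $Q$ has symbol

$$-\frac i\varepsilon\,\zeta\cdot b^\lambda-\frac12\zeta\cdot A\zeta,\qquad b^\lambda(t,z,\zeta)=\int_{-1/2}^{1/2}b(t,z+\theta\lambda J\zeta)\,d\theta .$$

Setting $\lambda=0$ gives the generator $L^0$ of $P$. In both cases the first term is skew-symmetric on $L^2$.

Let $L$ be either generator. Let $B_{mj}$ be the operator with symbol $\partial_{z_j}b_m^\lambda\in\mathcal A^0$, where $\lambda$ is replaced by $0$ in the classical case. Then $[\delta_j,L]=-\sum_mB_{mj}\delta_m$. Since $\nabla_z\cdot b^\lambda=0$, this also equals $-\sum_m\delta_mB_{mj}$. Thus

$$\operatorname{grad}L=(L-B^T)\operatorname{grad},\qquad L\operatorname{div}=\operatorname{div}(L+B),\tag{7}$$

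where $B^T$ is the transpose in the matrix indices only.

Write $\nabla^J=J\nabla$. By Taylor's formula in $\theta$, the symbol of $L^\lambda-L^0$ is $-\eta\sum_{j,k}\zeta_j\zeta_kK_{jk}$, where

$$K_{jk}=\frac i2\sum_l\zeta_l\int_{-1/2}^{1/2}\big(\tfrac12-|\theta|\big)^2\,(\nabla^J_j\nabla^J_k\nabla^J_lH)(t,z+\theta\lambda J\zeta)\,d\theta\in\mathcal A^1 .$$

Since $\nabla\cdot\nabla^J=0$, we have $\sum_j\partial_{z_j}K_{jk}=0$. If $\mathbf K$ is the matrix of operators with symbols $K_{jk}$, it follows that

$$L^\lambda-L^0=\eta\operatorname{div}\mathbf K\operatorname{grad}.\tag{8}$$

### 2.2 Averages of automorphisms

Let $U^{\rm cl}(t,s)$ and $U^{\rm qu}(t,s)$ be the propagators with $A=0$. The first is transport by a volume-preserving flow. The second is conjugation by the Schrödinger propagator, which under (3) is unitary and preserves the Schwartz space $\mathcal S$ (see [MR]).

Let $\omega_t$ be Brownian motion with covariance $A$ and $\omega_s=0$. Define $U^\bullet_\omega$ as the noiseless propagator for the Hamiltonian $H(t,z+\varepsilon\omega_t)$, followed by $\tau_{\omega_t}$.

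For fixed $\hbar$, commuting with monomials and applying Gronwall's inequality bounds each Schwartz seminorm of $U_\omega^\bullet u$ by an exponential in $\sup|\omega|$. This bound is integrable, so Itô's formula gives

$$P(t,s)=\mathbb E\,U_\omega^{\rm cl},\qquad Q(t,s)=\mathbb E\,U_\omega^{\rm qu}.\tag{9}$$

In particular, $P$ and $Q$ preserve $\mathcal S$. Also $P$ is a contraction on every $L^p_{\rm cl}$, and $Q$ is a contraction on every $L^p_{\rm qu}$.

## 3. One unit of time

In this section all times lie in an interval $[s,s+2]$.

### 3.1 Estimates in a moving frame

Let $z_t=z_t(y)$ solve $\dot z_t=b(t,z_t)$ with $z_s=y$. By (3), all derivatives $\partial_y^\alpha z_t$ with $|\alpha|\ge1$ are bounded, and $\langle z_t\rangle\asymp\langle y\rangle$.

As for wave packets [Ha], substitute $z=z_t+\varepsilon r$. Then $\delta_j$ becomes $\partial_{r_j}$, and a symbol $\sigma(z,\zeta)$ becomes $\sigma(z_t+\varepsilon r,\zeta)$, now quantized with $\zeta=-i\nabla_r$. By (8) and $\eta\le1$, either generator becomes

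$$L_y=-(\Gamma r)\cdot\nabla_r+\sigma_y(r,-i\nabla_r),\qquad \Gamma=\int_0^1(\nabla b)(t,z_t+\theta\varepsilon r)\,d\theta .\tag{10}$$

Here $\Gamma$ and all its derivatives in $(y,r)$ are bounded. The symbol $\sigma_y$ and all its $y$-derivatives are bounded in $\mathcal A^3$.

For integers $m$ and $k\ge0$, let $X^{m,k}$ be the completion of $\mathcal S$ in the norm

$$\sum_{|\alpha|\le k}\|r^\alpha u\|_{H^{m-3|\alpha|}}.$$

Operators with symbols in $\mathcal A^l$ map $X^{m,k}$ to $X^{m-l,k}$. Multiplication by $r_j$ maps $X^{m,k+1}$ to $X^{m-3,k}$.

**Lemma 1.** *Let $F(t)$ be a matrix of operators whose symbols are bounded and continuous in $\mathcal A^0$. In the moving frame, the system $\partial_tu=(L+F)u$ has a propagator $\mathbf S(t,t')$ with the following uniform bounds.*

*(a) It is bounded on every $X^{m,k}$. This also holds for $A=0$, in both time directions.*

*(b) If $t-t'\ge\theta>0$, it maps $H^{-m}$ to $H^m$ with norm at most $C_{m,\theta}$.*

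*(c) If $F=0$ and $t-t'\ge1$, then $\|\nabla_r\mathbf Su\|_2^2\le C(\|u\|_2^2-\|\mathbf Su\|_2^2)$. The same holds for $\mathbf S^*$.*

**Proof.** Put $\|u\|_A=\|A^{1/2}\nabla_ru\|_2$. Schwartz solutions satisfy

$$\frac d{dt}\|u\|_2^2=-\|u\|_A^2+2\operatorname{Re}\langle u,Fu\rangle .\tag{11}$$

By (7), the vector $(\partial_r^\alpha u)_{|\alpha|\le m}$ solves a system of the same type. So (11) gives the $H^m$ bound for $m\ge0$. The adjoint equation has the same form, with time reversed and $H$ replaced by $-H$. Duality then gives the bound for $m<0$.

Now take $F=0$, for which Schwartz solutions exist by §2.2. By (10), $[r^\alpha,L_y]$ is a sum of two kinds of terms:

* a function with bounded derivatives times $r^{\alpha'}$, with $|\alpha'|=|\alpha|$;
* an operator with symbol in $\mathcal A^3$ composed with $r^{\alpha'}$, with $|\alpha'|<|\alpha|$.

For $|\alpha|\le k$, both kinds map $X^{m,k}$ to $H^{m-3|\alpha|}$. Duhamel's formula for $r^\alpha u$ and Gronwall's inequality give (a). A general $F$ is bounded on each $X^{m,k}$, so the Dyson series constructs the propagator and gives (a) for it too.

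For (b) and (c), measure time from $t'$, and write $\|\cdot\|$ for the $L^2$ norm. We construct a functional $\Phi$ with

$$\Phi(0)=0,\qquad \Phi\ge ct^3\|\nabla_ru\|^2,\qquad \Phi'\le C\Phi+C\|u\|_A^2+C\|u\|^2,\tag{12}$$

where the last term is absent if $F=0$. In case (E), take $\Phi=t\|\nabla_ru\|^2$ and use (7).

In case (K) we use Hérau's functional [He]. Let $X$ and $Y$ be the position and momentum components of $\nabla_ru$. By (7),

$$\partial_tY=(L+F)Y-X+F_1u,\qquad \partial_tX=(L+F)X+F_2Y+F_3u .$$

The $F_i$ are bounded on $L^2$, and $F_1=F_3=0$ if $F=0$. Set

$$\Phi=4t\|Y\|^2+2t^2\operatorname{Re}\langle X,Y\rangle+\tfrac13t^3\|X\|^2\asymp t\|Y\|^2+t^3\|X\|^2 .$$

The operator $L$ contributes to $\Phi'$ the negative of the same quadratic form taken in $\|\cdot\|_A$, which is nonpositive. The derivatives of the coefficients, together with the term $-X$, contribute

$$4\|Y\|^2-4t\operatorname{Re}\langle X,Y\rangle-t^2\|X\|^2\le8\|Y\|^2\le C\|u\|_A^2 .$$

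The terms with $F$ and $F_2$ are at most $C\Phi$. Those with $F_1$ and $F_3$ are at most $C\Phi+C\|u\|^2$. This proves (12). For the adjoint equation, reverse the sign of the mixed term in $\Phi$.

Integrating (12) and using (11) gives (c), and also the bound $L^2\to H^1$. Applying the latter to $(\partial_r^\alpha u)_{|\alpha|\le m}$ gives $H^m\to H^{m+1}$. Iteration over subintervals and duality give (b). ∎

### 3.2 The form of the error

Call $\kappa(y,r)$ a *profile* if each $\partial_y^\alpha\kappa(y,\cdot)$ is bounded in $\mathcal S$, uniformly in $y$ and in all parameters. Put

$$\Lambda_j=\delta_j(1-\varepsilon^2\Delta)^{-1}.$$

**Proposition 2.** *(a) If $t-s=\frac14$, then each of $P(t,s)$ and $Q(t,s)$ has an integral kernel of the form $\varepsilon^{-n}\kappa\big(y,(z-z_t(y))/\varepsilon\big)$, where $\kappa$ is a profile.*

*(b) If $1\le t-s\le2$, then for either choice of $\bullet$,*

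$$Q(t,s)-P(t,s)=\eta\,U^\bullet(t,s)\sum_{j,k}\Lambda_jT_{jk}\Lambda_k,\tag{13}$$

*where the symbols of the $T_{jk}$ are bounded in $\mathcal A^{-\infty}$.*

*(c) If $H=\frac12|\xi|^2+V$ and (4) holds, these symbols remain bounded in $\mathcal A^{-\infty}$ after multiplication by $\langle z\rangle^{\nu/2}$.*

**Proof.** We start with (b). Let $\mathbf U$ and $\mathbf Q$ be the propagators of $L+B$ associated with $U^\bullet$ and $Q$. Let $\mathbf P$ be the propagator of $L^0-B^T$. Duhamel's formula, (7) and (8) give, on $\mathcal S$,

$$U^\bullet(t,s)^{-1}\big(Q(t,s)-P(t,s)\big)=\eta\operatorname{div}\mathbf T\operatorname{grad},$$

where

$$\mathbf T=\int_s^t\mathbf U(s,t)\,\mathbf Q(t,t')\,\mathbf K(t')\,\mathbf P(t',s)\,dt'.\tag{14}$$

The factor $\mathbf U(s,t)$ returns the moving frame to its initial centre $y$. So the kernel of $\mathbf T$ is $\varepsilon^{-n}\kappa(y,(z-y)/\varepsilon)$, where $\kappa(y,\cdot)$ is obtained by applying (14), in the moving frame, to the Dirac mass at $r=0$. We show that $\kappa$ is a profile.

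Call a family of distributions *localized* if there is an $m$ such that it is bounded in $X^{m,k}$ for every $k$. The Dirac mass is localized, with $m=-n$. The following operators preserve both localized families and bounded subsets of $\mathcal S$:

* the propagators in (14);
* operators with symbols in some $\mathcal A^l$;
* multiplication by polynomials in $r$.

A propagator with diffusion, over a time at least $\theta>0$, maps a localized family to a bounded subset of $\mathcal S$. Indeed, its output $u$ is localized, and it is bounded in every $H^m$ by Lemma 1(b). The weighted bounds then follow from

$$\|r^\alpha u\|_2^2\le\|r^{2\alpha}u\|_{H^{-m}}\|u\|_{H^m}.$$

In (14), one of the intervals $[s,t']$ and $[t',t]$ has length at least $\frac12$. Hence $\kappa(y,\cdot)$ is bounded in $\mathcal S$.

To differentiate in $y$, apply Duhamel's formula to difference quotients. This gives

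$$\partial_y\mathbf S(t_2,t_1)=\int_{t_1}^{t_2}\mathbf S(t_2,t'')\,\partial_y(L_y+F_y)(t'')\,\mathbf S(t'',t_1)\,dt''.$$

By (10), all inserted factors are built from the operators listed above. After $j$ differentiations, the time with diffusion is divided into at most $j+2$ intervals. One of them has length at least $1/(j+2)$, so the same argument applies. Thus $\kappa$ is a profile. The same reasoning for a single propagator proves (a).

The symbol of $\mathbf T$ is

$$\int\kappa(z-\varepsilon r,r)\,e^{-ir\cdot\zeta}\,dr,\tag{15}$$

which is bounded in $\mathcal A^{-\infty}$. So (13) holds with $T=(1-\varepsilon^2\Delta)\mathbf T(1-\varepsilon^2\Delta)$.

For (c), write $z_{t'}=(x_{t'},\xi_{t'})$. By (4) and Peetre's inequality, all derivatives in $(y,r,\zeta)$ of $K_{jk}(t',z_{t'}+\varepsilon r,\zeta)$ are

$$O\big(\langle x_{t'}\rangle^{-\nu}\langle r\rangle^2\langle\zeta\rangle^2\big).$$

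Every term considered above contains exactly one such factor. So the profile bounds gain the factor $\int_s^t\langle x_{t'}\rangle^{-\nu}dt'$.

We claim that this integral is $O(\langle y\rangle^{-\nu/2})$. Let $|y|$ be large, and suppose that $|x_{t_1}|\le|y|^{1/2}$. Then $|\dot x_{t_1}|=|\xi_{t_1}|\ge c|y|$, while $|\ddot x|\le C|y|$. Hence

$$|x_{t_2}-x_{t_1}|\ge\tfrac c2|y|\,|t_2-t_1|\qquad\text{for }|t_2-t_1|\le c'.$$

It follows that $\{t':|x_{t'}|\le|y|^{1/2}\}$ has measure $O(|y|^{-1/2})$, which proves the claim. Now (c) follows from (15). ∎

### 3.3 Dissipation

Define the Dirichlet form

$$\mathcal E(v)=\|\min(1,|\varepsilon\nabla|)\,v\|_2^2 .$$

By Plancherel's theorem,

$$\|\tau_rv-v\|_2\le2\langle r\rangle\mathcal E(v)^{1/2},\qquad\|\Lambda_jv\|_2\le\mathcal E(v)^{1/2}.\tag{16}$$

**Lemma 3.** *Let $1\le t-s\le2$, and let $(S,U)$ be $(P,U^{\rm cl})$ or $(Q,U^{\rm qu})$, evaluated at $(t,s)$. Then for $v\in L^2$,*

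$$\|v\|_2^2-\|Sv\|_2^2\ge c\,\mathcal E(v),\qquad \|Sv-Uv\|_2^2\le C\mathcal E(v).$$

**Proof.** Put $Z=S^*S$, so that $0\le Z\le1$, and put $q=\langle v,(1-Z)v\rangle$. Then $\|(1-Z)v\|_2^2\le q$. By Lemma 1(c) for $S^*$,

$$\|\operatorname{grad}Zv\|_2^2\le C\big(\|Sv\|_2^2-\|Zv\|_2^2\big)=C\langle v,Z(1-Z)v\rangle\le Cq .$$

Splitting $v=(1-Z)v+Zv$ gives $\mathcal E(v)\le Cq$. This is the first inequality.

For the second, put $e=S(t,s)v-U(t,s)v$. Then

$$\frac d{dt}\|e\|_2^2=-\|A^{1/2}\operatorname{grad}e\|_2^2-\operatorname{Re}\langle A\operatorname{grad}e,\operatorname{grad}Uv\rangle\le C\|\operatorname{grad}Uv\|_2^2 .$$

By (7), $\|\operatorname{grad}Uv\|_2\le C\|\operatorname{grad}v\|_2$. Hence $\|e\|_2\le C\|\operatorname{grad}v\|_2$. Use this for the part of $v$ with $|\zeta|\le1$, and use $\|S-U\|\le2$ for the rest. ∎

## 4. A contraction principle

Fix $\bullet$ and omit it from the notation. Products, adjoints and absolute values are pointwise if $\bullet=\rm cl$. They are those of the quantized operators if $\bullet=\rm qu$, and then $\|\cdot\|_\infty$ is the operator norm. The pairing $\langle g,a\rangle$ is $\int\bar ga$ in the first case and $(2\pi\hbar)^d\operatorname{tr}(\operatorname{Op}(g)^*\operatorname{Op}a)$ in the second.

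Put

$$(S,S')=(P,Q)\ \text{ if }\bullet={\rm cl},\qquad (S,S')=(Q,P)\ \text{ if }\bullet={\rm qu}.$$

The maps $\tau_r$, $U$ and $U_\omega$ are trace-preserving $*$-automorphisms, and $S=\mathbb E\,U_\omega$ by (9).

For $v$ with polar decomposition $v=u|v|$, write $v^{[\theta]}=u|v|^\theta$. This operation commutes with automorphisms. Fix $1<p\le2$ and put $\mu=2/p-1\in[0,1)$, so that

$$1+\mu=2/p,\qquad 1-\mu=2/p'.$$

We use the convention $|v|^0=1$.

**Lemma 4.** *For $v,w\in L^2$ the following hold.*

*(a)* $\displaystyle\operatorname{Re}\langle w^{[1-\mu]},v^{[1+\mu]}\rangle\le\frac{\|v\|_2^2}p+\frac{\|w\|_2^2}{p'}-\frac{\|v-w\|_2^2}{2p'}.$

*(b) There is an $h$ with $\|h\|_2\le3\|v-w\|_2$ and $v^{[1+\mu]}-w^{[1+\mu]}=|v^*|^\mu h+h|w|^\mu$.*

*(c) Both $|v^*|^\mu(v^{[1-\mu]}-w^{[1-\mu]})$ and $(v^{[1-\mu]}-w^{[1-\mu]})|v|^\mu$ have $L^2$ norm at most $3\|v-w\|_2$.*

**Proof.** For real numbers $x,y$ we have

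$$\begin{aligned}y^{[1-\mu]}x^{[1+\mu]}&\le\tfrac{1+\mu}2x^2+\tfrac{1-\mu}2y^2-\tfrac{1-\mu}4(x-y)^2,\\ |x^{[1+\mu]}-y^{[1+\mu]}|&\le2(|x|^\mu+|y|^\mu)|x-y|,\\ |x|^\mu\,|x^{[1-\mu]}-y^{[1-\mu]}|&\le2|x-y|.\end{aligned}\tag{17}$$

If $xy\ge0$, the first inequality follows from $(x^2)^\mu(xy)^{1-\mu}\le\mu x^2+(1-\mu)xy$. If $xy<0$, its left side is negative and its right side is nonnegative. The second is the mean value theorem. For the third, scale to $x=1$. Then use $|1-y^{1-\mu}|\le|1-y|$ for $y\ge0$, and $1+|y|^{1-\mu}\le2(1+|y|)$ for $y<0$.

Next let $v,w$ be self-adjoint Hilbert–Schmidt operators. Choose orthonormal eigenbases $e_i$ and $e_j'$, with eigenvalues $x_i$ and $y_j$. For functions $\varphi,\psi$,

$$\langle e_i,(\varphi(v)-\psi(w))e_j'\rangle=(\varphi(x_i)-\psi(y_j))\langle e_i,e_j'\rangle .$$

Summing the first inequality of (17), and the square of the third, against $|\langle e_i,e'_j\rangle|^2$ gives (a) and (c). For (b), define

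$$\langle e_i,he'_j\rangle=\frac{x_i^{[1+\mu]}-y_j^{[1+\mu]}}{|x_i|^\mu+|y_j|^\mu}\,\langle e_i,e'_j\rangle,$$

with $0/0=0$, and use the second inequality. In this self-adjoint case, (b) and (c) hold with constant $2$.

For general operators, apply this to $\tilde v=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}$ and $\tilde w$. We have $|\tilde v|=\operatorname{diag}(|v^*|,|v|)$, $\tilde v^{[\theta]}=\widetilde{v^{[\theta]}}$ and $\|\tilde v\|_2=\sqrt2\|v\|_2$. Part (a) follows directly. Taking off-diagonal blocks gives (b) and (c), since $2\sqrt2\le3$.

For $\bullet=\rm cl$, apply the result to $1\times1$ matrices and integrate. ∎

For an operator $T$ with symbol $\sigma\in\mathcal A^{-\infty}$, set

$$[T]=\max_{|\alpha|\le k_1}\sup_{z,\zeta}\,\langle\zeta\rangle^{k_1}|\partial^\alpha\sigma|,$$

where $k_1=k_1(d)$ is sufficiently large. For a matrix of operators, take the maximum over its entries.

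**Lemma 5.** *There are elements $c_r,c_r'$ with $\int\langle r\rangle(\|c_r\|_\infty+\|c'_r\|_\infty)\,dr\le C[T]$ such that*

$$Tu=\int c_r\,(\tau_ru)\,dr=\int(\tau_ru)\,c'_r\,dr .$$

*In particular, $\|T\|_{L^q\to L^q}\le C[T]$ for $1\le q\le2$.*

**Proof.** If $\bullet=\rm qu$, put

$$c_r(z)=(2\pi)^{-n}\int\sigma(z+\tfrac\lambda2J\zeta,\zeta)\,e^{ir\cdot\zeta}\,d\zeta,$$

and define $c_r'$ with $-\lambda$ in place of $\lambda$. If $\bullet=\rm cl$, replace $\lambda$ by $0$ in both.

The identities hold on plane waves by (6) and Fourier inversion, and hence on $\mathcal S$. Since $\lambda\le1$, integration by parts gives $|\partial_z^\alpha c_r|\le C[T]\langle r\rangle^{-n-2}$ for as many derivatives as the Calderón–Vaillancourt theorem requires. The same holds for $c_r'$. This proves the bound, and the identities extend to $L^q$ by density. ∎

Let $\phi$ be the convolution kernel of $(1-\Delta)^{-1}$ on $\mathbb R^n$. Each $\partial_j\phi$ is integrable, has mean zero and decays exponentially. Therefore

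$$\Lambda_ju=\int\partial_j\phi(r)\,(\tau_ru-u)\,dr,\qquad \Lambda_j^*=-\Lambda_j.\tag{18}$$

In particular, $\Lambda_j$ is bounded on every $L^q$. The next lemma uses the cancellation on both sides of (13).

**Lemma 6.** *For $v,w\in L^2$,*

$$\big|\langle w^{[1-\mu]},\Lambda_jT\Lambda_k\,v^{[1+\mu]}\rangle\big|\le C[T]\,\big(\mathcal E(v)+\|v-w\|_2^2\big).$$

**Proof.** Put $\Xi=\mathcal E(v)^{1/2}+\|v-w\|_2$. By (16), if $u_1,u_2\in\{v,w\}$, then

$$\|\tau_ru_1-\tau_{r'}u_2\|_2\le C\langle r\rangle\langle r'\rangle\,\Xi.\tag{19}$$

Let $w_1=\tau_{r_1}w$, $v_1=\tau_{r_2}v$ and $g=w_1^{[1-\mu]}-w^{[1-\mu]}$. By (18), it suffices to bound

$$I=\big\langle g,\,T(v_1^{[1+\mu]}-v^{[1+\mu]})\big\rangle$$

by $C[T]\,\Xi^2$ times a polynomial in $|r_1|$ and $|r_2|$.

By Lemma 4(b),

$$v_1^{[1+\mu]}-v^{[1+\mu]}=|v_1^*|^\mu h+h|v|^\mu,\qquad \|h\|_2\le C\langle r_2\rangle\Xi .$$

Apply the second representation in Lemma 5 to the first summand, and the first representation to the second summand. In each term the weight then stands next to $g$:

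$$I=\int\big\langle|\tau_rv_1^*|^\mu g,\ (\tau_rh)c_r'\big\rangle\,dr+\int\big\langle g\,|\tau_rv|^\mu,\ c_r(\tau_rh)\big\rangle\,dr .$$

Add and subtract $(\tau_rv_1)^{[1-\mu]}$ in $g$. Lemma 4(c) and (19) give

$$\big\||\tau_rv_1^*|^\mu g\big\|_2\le3\|\tau_rv_1-w_1\|_2+3\|\tau_rv_1-w\|_2\le C\langle r\rangle\langle r_1\rangle\langle r_2\rangle\Xi .$$

The same bound holds for $\|g|\tau_rv|^\mu\|_2$, by adding and subtracting $(\tau_rv)^{[1-\mu]}$. The Cauchy–Schwarz inequality now gives $|I|\le C[T]\langle r_1\rangle\langle r_2\rangle^2\Xi^2$. ∎

**Proposition 7.** *There is a $c_0>0$ with the following property. Let $t_0<\dots<t_l$ have gaps in $[1,2]$. Put*

$$S_i=S(t_i,t_{i-1}),\qquad E_i=U(t_i,t_{i-1})\sum_{j,k}\Lambda_jT^{(i)}_{jk}\Lambda_k,$$

*where the $T^{(i)}$ have complex symbols with $[T^{(i)}]\le\gamma\le c_0/p'$. Then each $S_i+E_i$ is a contraction on $L^p$, and*

$$\|(S_l+E_l)\cdots(S_1+E_1)-S_l\cdots S_1\|_{L^p\to L^p}\le2p'\gamma/c_0 .$$

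**Proof.** Consider one step and drop its index. The operator $E$ is bounded on $L^p$ by Lemma 5 and (18). Given $a\in L^p$, define $v,w\in L^2$ by

$$a=v^{[1+\mu]},\qquad (S+E)a=w^{[1+\mu]}.$$

Then $\|v\|_2^2=\|a\|_p^p$ and $\|w\|_2^2=\|(S+E)a\|_p^p$.

Pair $(S+E)a$ with $w^{[1-\mu]}$. Apply Lemma 4(a) to the pair $U_\omega v,\ w$, and apply Lemma 6 to the pair $v,\ U^{-1}w$. This gives

$$\|w\|_2^2\le\frac{\|v\|_2^2}p+\frac{\|w\|_2^2}{p'}-\frac{\mathbb E\|U_\omega v-w\|_2^2}{2p'}+C\gamma\big(\mathcal E(v)+\|Uv-w\|_2^2\big).$$

By Lemma 3,

$$\mathbb E\|U_\omega v-w\|_2^2=\|v\|_2^2-\|Sv\|_2^2+\|Sv-w\|_2^2\ge c\big(\mathcal E(v)+\|Uv-w\|_2^2\big).$$

If $c_0$ is small enough, the last two terms of the previous inequality therefore have a nonpositive sum. Hence $\|w\|_2\le\|v\|_2$, and $S+E$ is a contraction.

The same argument applies to $S_i+\theta E_i$ for every complex $\theta$ with $|\theta|\le c_0/(p'\gamma)$. On this disc, the operator-valued polynomial

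$$\theta\mapsto(S_l+\theta E_l)\cdots(S_1+\theta E_1)-S_l\cdots S_1$$

has norm at most $2$, and it vanishes at $\theta=0$. The Schwarz lemma, evaluated at $\theta=1$, finishes the proof. ∎

**Proof of Theorem A.** Divide $[s,t]$ into $l\le t-s$ intervals with lengths in $[1,2]$. By Proposition 2(b), on each interval $S_i'=S_i+E_i$, where $E_i$ has the form required in Proposition 7 with $\gamma=C\eta$. This proves the statements for $p>1$.

For $p=1$, Lemma 5 and (18) give $\|E_i\|\le C\eta$. So the difference of the products has norm at most $(1+C\eta)^l-1$. This is at most $C'\eta l$ when $l\le1/\eta$. ∎

## 5. Trace norm and total variation

### 5.1 Second moments

We first verify the claims about $G$ made in §1.3. Write $\overline a$ for the classical or quantum expectation of $a$. We compute with Schwartz data, and the general case follows by approximation and Fatou's lemma. If the derivatives of $a$ of order at least two are bounded, the diffusion contributes $O(1)$ to $d\overline a/dt$.

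For $a=\langle z\rangle^2$, the Hamiltonian contributes $2\,\overline{z\cdot b}\le C\,\overline a$. In the quantum case this uses (5). So $G(t)=e^{Ct}$ is always admissible.

In case (i), we may assume $V_0\ge0$. Put $e=1+\overline{|\xi|^2/2+V_0}$ and $q=1+\overline{|x|^2}$. Then $e'\le C\sqrt e$ and $q'\le C\sqrt{eq}$. Since $V_0\le C\langle x\rangle^2$, this gives $G(t)=C(1+t)^4$.

In case (ii), $d\overline H/dt=O(1)$, and

$$c\,\overline{\langle z\rangle^2}-C\le\overline H\le C\,\overline{\langle z\rangle^2}.$$

The quantum lower bound holds because, for symbols satisfying (3), Weyl quantization differs from the positive anti-Wick quantization by $O(\hbar)$. So $G(t)=C(1+t)$ is admissible.

### 5.2 Crude tail bounds

Define weighted norms by

$$\|u\|_{Y_{\rm cl}}=\|\langle z\rangle^2u\|_{L^1},\qquad \|u\|_{Y_{\rm qu}}=(2\pi\hbar)^d\|N^{1/2}\operatorname{Op}(u)N^{1/2}\|_{\rm tr}.$$

Thus $\|W_0\|_{Y_{\rm qu}}=\mathfrak m$. Powers of $\hbar$ lost in these norms will be harmless, because they enter the final estimate only through a logarithm.

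**Lemma 8.** *For $t-s\ge1$, both $P(t,s)$ and $Q(t,s)$ map either of $Y_{\rm cl},Y_{\rm qu}$ into either of them, with norm at most $C\hbar^{-C}G(t)$.*

**Proof.** Let $Z$ be either propagator over a time $\frac14$. By Proposition 2(a) and $\langle z_t\rangle\asymp\langle y\rangle$,

$$\|\langle z\rangle^2\partial^\alpha Zu\|_{L^1}\le C_\alpha\varepsilon^{-|\alpha|}\|\langle z\rangle^2u\|_{L^1},\qquad \|\langle y\rangle^{-2}\partial^\alpha Z^*g\|_{L^\infty}\le C_\alpha\varepsilon^{-|\alpha|}\|\langle z\rangle^{-2}g\|_{L^\infty}.$$

By the first bound and (5), $Z$ maps $Y_{\rm cl}$ into both spaces. By the second bound, (5) and duality, $Z$ maps $Y_{\rm qu}$ into $Y_{\rm cl}$. All these norms are $O(\hbar^{-C})$. So a step of length $\frac12$ maps either space into either space, with norm $O(\hbar^{-C})$.

By the definition of $G$, the norm of $P$ on $Y_{\rm cl}$ and the norm of $Q$ on $Y_{\rm qu}$ are at most $2G(t)$. For $Q$, this follows by splitting $N^{1/2}\operatorname{Op}(u)N^{1/2}$ into four positive operators. Use these bounds on $[s+\frac12,t-\frac12]$, and use a step of length $\frac12$ at each end. ∎

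**Lemma 9.** *For either $\bullet$, every $R\ge1$ and $1<p\le2$,*

$$\|u\|_1\le CR^{n/p'}\|u\|_p+R^{-2}\|u\|_Y .$$

**Proof.** Let $\Pi$ be the indicator function of $\langle z\rangle\le R$, or the spectral projection $\mathbf 1(N\le R^2)$. In both cases $\|\Pi\|_1\le CR^n$. Write

$$u=\Pi u+(1-\Pi)u\Pi+(1-\Pi)u(1-\Pi).$$

Hölder's inequality bounds each of the first two terms by $\|\Pi\|_{p'}\|u\|_p$. The third has norm at most $R^{-2}\|u\|_Y$. ∎

**Proof of Theorem B.** Put $a_0=\|W_0\|_{1,\bullet}$, which we may assume finite. Then $a_0=1$ if $\bullet=\rm qu$, and $a_0\ge1$ if $\bullet=\rm cl$. Since $\|W_0\|_{\infty,\bullet}\le(\pi\hbar)^{-d}$, we have

$$\|W_0\|_p\le\hbar^{-d/p'}a_0.\tag{20}$$

Theorem A and Lemmas 8 and 9 give

$$\|W_t-f_t\|_1\le CR^{n/p'}\hbar^{-d/p'}\,p'\eta\,a_0+CR^{-2}\hbar^{-C_1}G(t)\mathfrak m .$$

Choose $R^2=\hbar^{-C_1-2}G(t)\mathfrak m$ and $p'=2+l_t$. Since $l_t\ge\log2$, we have $p'\le Cl_t$, so Theorem A applies when $\eta l_t$ is small. Also $R^{n/p'}\hbar^{-d/p'}\le C$.

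The right side is therefore at most $C\eta l_ta_0+C\hbar^2$. Since $\hbar^2\le\eta$, the two choices of $\bullet$ give the two inequalities. ∎

## 6. All times: proof of Theorem C

Fix $\bullet$, and keep the notation $S$, $S'$, $a_0$. Put $u(t)=S'(t,0)W_0$. The letter $\Theta$ denotes a quantity of the form $C(\mathfrak m/\hbar)^C$, which may change from line to line.

### Step 1. Decay in $L^2$

We follow Nash's argument [Na]. For $t\ge1$, the Fourier transform of $u(t)$ is bounded by $\Theta$. If $S'=Q$, this holds because it is the characteristic function of a quantum state. If $S'=P$, it holds because $\|f_t\|_{L^1}\le\|f_1\|_{L^1}\le\Theta$ by Lemma 8.

Put $y_j=\|u(j)\|_2^2$, so that $y_j\le\hbar^{-d}\le\Theta$. Splitting frequencies at $|\zeta|=\varrho\le1$ gives

$$y_j\le\Theta\varrho^{n}+\varrho^{-2}\mathcal E(u(j)).$$

Take $\varrho^n=y_j/(2\Theta)$. Lemma 3 then yields $y_{j+1}\le y_j-cy_j(y_j/\Theta)^{1/d}$. So $(y_j/\Theta)^{-1/d}$ increases by at least $c/d$ at each step. Hence, for integers $M\ge1$,

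$$\|u(M)\|_2\le\Theta M^{-d/2}.\tag{21}$$

### Step 2. The error created on one dyadic time block

Let $M\ge1$ be an integer, let $M+1\le t\le2M+1$, and put

$$e=\big(S'(t,M)-S(t,M)\big)u(M).$$

We claim that there is a $\beta>0$ such that

$$\|e\|_1\le\Theta a_0M^{-\beta/2}.\tag{22}$$

Choose $M=t_0<\dots<t_l=t$ with gaps in $[1,2]$, so that $l\le2M$. Write $S_i'=S_i+E_i$ as in (13).

Let $\chi$ be a smooth cutoff, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\chi_R=\chi(\cdot/R)$ for $R\ge1$. Split

$$E_i=E_i^{\rm in}+E_i^{\rm out}$$

by replacing $T_{jk}$ in (13) with $\chi_RT_{jk}$ and with $(1-\chi_R)T_{jk}$. Let $p'\eta\le c$.

*Outer part.* By Proposition 2(c), $[(1-\chi_R)T]\le CR^{-\nu/2}$. By Proposition 7, the maps $\tilde S_i=S_i+E_i^{\rm out}$ are contractions on $L^p$. Also $\|u(M)\|_p\le\Theta a_0$, by Theorem A and (20). Proposition 7 therefore gives

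$$\|(\tilde S_l\cdots\tilde S_1-S_l\cdots S_1)u(M)\|_p\le\Theta a_0R^{-\nu/2}.$$

*Inner part.* The function $\chi_RT_{jk}\Lambda_kv$ is supported in $|z|\le2R$. By (16), its derivatives up to order $k_0$ have $L^2$ norm at most $\Theta\,\mathcal E(v)^{1/2}$. By the Cauchy–Schwarz inequality and (5), its norms in $L^1_\bullet$ and $L^2$ are at most $\Theta R^{d+2}\mathcal E(v)^{1/2}$. Hence

$$\|E_i^{\rm in}v\|_p\le\Theta R^{d+2}\mathcal E(v)^{1/2}.$$

We have the telescoping identity

$$(S_l'\cdots S_1'-\tilde S_l\cdots\tilde S_1)u(M)=\sum_i\tilde S_l\cdots\tilde S_{i+1}E_i^{\rm in}u(t_{i-1}).$$

By Lemma 3, $\sum_i\mathcal E(u(t_{i-1}))\le C\|u(M)\|_2^2$. So, by Cauchy–Schwarz in $i$, the $L^p$ norm of this sum is at most

$$\Theta R^{d+2}M^{1/2}\|u(M)\|_2\le\Theta R^{d+2}M^{-1/2}.$$

The last step uses (21) and $d\ge2$.

*Combining the parts.* Take $R=M^{1/(4d+8)}$ and $\beta=\nu/(8d+16)$. Then

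$$\|e\|_p\le\Theta a_0M^{-\beta}.$$

Lemma 8 and the polynomial bound on $G$ give $\|e\|_Y\le\Theta M^{C_2}$ for some $C_2\ge1$. Now fix $p'=2nC_2/\beta$. The condition $p'\eta\le c$ holds once the constant in Theorem C is small enough. Lemma 9 with radius $M^{C_2}$ gives (22).

### Step 3. Summation

Put $\operatorname{err}(t)=\|W_t-f_t\|_1$. Since $S$ is a contraction on $L^1$, (22) gives

$$\operatorname{err}(t)\le\operatorname{err}(M)+\Theta a_0M^{-\beta/2}\qquad(M+1\le t\le2M+1).$$

Choose an integer $M_0\le C(\mathfrak m/\hbar)^C$ so large that $\Theta\sum_{k\ge0}(2^kM_0)^{-\beta/2}\le\hbar^2$. Iterating over $M=2^kM_0$ gives

$$\sup_{t\ge M_0+1}\operatorname{err}(t)\le\operatorname{err}(M_0)+\hbar^2a_0 .$$

For $1\le t\le M_0+1$ we have $l_t\le C\log(\mathfrak m/\hbar)$. On this range, Theorem B gives $\operatorname{err}(t)\le C\eta\log(\mathfrak m/\hbar)\,a_0$. Since $\hbar^2\le\eta$, the theorem follows. ∎
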